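\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\bdot}{\bullet}
\newcommand{\ra}{\rightarrow}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\hur}{hur}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Shear Map and the Twisted $K$-Homology of Simple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, uniform in the group, of Douglas's theorem that the twisted $K$-homology of a simply connected simple Lie group of rank $n$ is an exterior algebra on $n-1$ generators tensor a cyclic group. The multiplicative part of that theorem needs a correction. We prove that the Pontryagin ring is a Clifford algebra, so that the theorem holds additively and for the associated graded ring. We show that the ring itself is exterior away from small primes, and that it is not exterior for $SU(3)$ with twisting class $5$.
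\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We begin with the statement of Douglas's theorem and the existing approaches to it. We then state what we prove, including the correction that the theorem requires, and outline the method.

\subsection{The Pontryagin Ring}

Throughout, $G$ is a compact, connected, simply connected, simple Lie group of rank $n$, and $\tau=\tau(k)$ is the twisting with nonzero class $k\in H^3(G;\Z)\cong\Z$. Multiplication in $G$ makes the twisted $K$-homology $K^\tau_\bdot(G)$ a $\Z/2$-graded ring. The main theorem of~\cite{douglas}, Theorem~1.1 there, asserts an isomorphism of rings
\begin{equation}\label{ext}
K^{\tau}_\bdot(G)\cong\Lambda[x_1,\ldots,x_{n-1}]\otimes\Z/c
\end{equation}
for some integer $c=c(G,k)$, with the $x_i$ in odd degree.

The case of the special unitary groups goes back to Hopkins; see also~\cite{mms}. Douglas treats the simple groups one type at a time, using presentations of $K_\bdot(\Omega G)$, Tate resolutions, and a Rothenberg--Steenrod spectral sequence. Braun~\cite{braun} uses the Freed--Hopkins--Teleman theorem and an equivariant K\"unneth spectral sequence. His argument is uniform, but it assumes that the Verlinde algebra is a complete intersection. Mathai and Rosenberg~\cite{mr,rosenberg} give simpler arguments for particular groups, notably those of rank two, using the Segal spectral sequence.

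\subsection{Results}

For a quadratic form $Q$ on a module $V$, let $\Cl(V,Q)$ be the algebra generated by $V$, in odd degree, subject to $v^2=Q(v)$. The exterior algebra is the case $Q=0$.

\begin{theorem}\label{main}
The unit of $K^\tau_\bdot(G)$ has finite order $c$, a divisor of $k$. There is a free $\Z/c$-submodule $V\subset K_1^\tau(G)$ of rank $n-1$ on which $Q(v)=v^2$ takes values in $\Z/c\cdot 1$, and
\[
K^\tau_\bdot(G)\cong\Cl(V,Q)
\]
as graded rings. In particular:
\begin{enumerate}
\item[(a)] there is an isomorphism \eqref{ext} of graded abelian groups;
\item[(b)] the graded ring associated to the filtration by word length in $V$ is $\Lambda[x_1,\ldots,x_{n-1}]\otimes\Z/c$;
\item[(c)] there is an isomorphism \eqref{ext} of graded rings if and only if $Q=0$.
\end{enumerate}
\end{theorem}

\noindent The proof is in section~\ref{shear}. It differs from the published statement only in allowing $Q\neq0$. This is unavoidable, because \emph{as an isomorphism of rings, \eqref{ext} is false in general}.

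\begin{theorem}\label{counter}
Let $p\geq5$ be a prime dividing $k$, and let $(p+1)/2\leq m\leq p$. Then $K^{\tau(k)}_\bdot(SU(m))$ contains an odd element whose square is not zero. In particular
\[
K^{\tau(5)}_\bdot(SU(3))\cong\F_5[x]/(x^2-u)\qquad\text{with } u\in\F_5^\times .
\]
This ring has no nonzero nilpotents, so it is not isomorphic to $\Lambda[x]\otimes\Z/5$, even as an ungraded ring.
\end{theorem}

\noindent By Bertrand's postulate, every $SU(m)$ with $m\geq3$ gives a counterexample for infinitely many $k$. The failure is confined to small primes.

\begin{theorem}\label{large}
Let $h$ be the Coxeter number of $G$. If no prime less than $2h$ divides $c$, then \eqref{ext} holds as an isomorphism of graded rings.
\end{theorem}

\noindent These two theorems are proved in section~\ref{samelson}. The group $SU(m)$ has $h=m$, so Theorem~\ref{counter} with $p=2m-1$ shows that the bound $2h$ cannot be lowered in general.

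The step of~\cite{douglas} that fails is the last paragraph of its section~3.3. There the possibility that a generator squares to a nonzero constant is excluded on the ground that reduced classes have reduced squares. But the twisting is not pulled back from a point, so the map $G\ra *$ provides no augmentation, and the ring in Theorem~\ref{counter} has no graded augmentation at all. The ring statement also appears in~\cite{braun} and is quoted in~\cite{rosenberg,fok}. The additive results of these papers are not affected. We do not reprove the explicit formulas for $c$, which are a separate theorem of~\cite{douglas}, and we do not compute $Q$ in general.

\subsection{Techniques and Overview}

The proof of Theorem~\ref{main} needs no spectral sequence, loop space, Verlinde algebra, or case analysis. Its one substantial input is Hodgkin's classical description of the \emph{untwisted} $K$-theory of $G$. The shear map $(g,g')\mapsto(g,gg')$ identifies $G\times G$ twisted on both factors with $G\times G$ twisted on one factor. We apply the K\"unneth formula to both sides. Counting cyclic summands gives the additive structure. Injectivity of the cross product shows that Hodgkin's generators act as derivations whose only common constants are the scalars, and this forces the ring to be a Clifford algebra.

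The shear isomorphism is the familiar Thom isomorphism for a multiplicative Thom spectrum~\cite{mahowald}, which Rognes~\cite{rognes} interprets as a Hopf--Galois condition. We have not seen it applied to this problem; Braun uses a different shear, by conjugation, to pass to equivariant $K$-theory. Both Braun and Douglas use the fact that the order of the unit annihilates the whole ring. Clifford algebras arise in a related way as the homology of quotient ring spectra~\cite{jw}.

Section~\ref{prelim} collects the formal properties of twisted $K$-homology, and section~\ref{shear} proves Theorem~\ref{main}. Section~\ref{samelson} is independent of that proof. It relates $Q$ to Samelson products by means of the twisted Hurewicz map, a tool that Rosenberg~\cite{rosenberg} used to compute differentials.

\section{Twisted $K$-Homology and the K\"unneth Formula}\label{prelim}

\subsection{Conventions}

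All spaces are finite complexes. A twisting $\tau\colon X\ra K(\Z,3)$ determines a $K$-module spectrum $K[X,\tau]$ with finitely generated homotopy groups $K^\tau_\bdot(X)$, which we grade mod $2$. These groups form a homology theory on spaces over $K(\Z,3)$. Writing $(\sigma,\tau)$ for the external sum of twistings, there is a natural, associative and symmetric equivalence
\[
K[X\times Y,(\sigma,\tau)]\simeq K[X,\sigma]\wedge_K K[Y,\tau],
\]
which defines cross products; see~\cite{abg}. As usual $K^\bdot(X)$ acts on $K^\tau_\bdot(X)$ by cap product.

If $H^2(X;\Z)=0$, two twistings on $X$ with the same cohomology class are isomorphic, and the isomorphism is unique up to homotopy. For such $X$ we need only keep track of cohomology classes: a map $f\colon X\ra Y$ induces a well defined map $f_*\colon K^{f^*\tau}_\bdot(X)\ra K^\tau_\bdot(Y)$, compatibly with homotopies, composition and products. This applies to powers of $G$, to products of spheres of dimension at least $3$, and to $\Sigma\CP^t$.

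Since $G$ is $2$-connected, the multiplication $\mu\colon G\times G\ra G$ satisfies $\mu^*\tau=(\tau,\tau)$. The Pontryagin product on $K^\tau_\bdot(G)$ is $ab=\mu_*(a\times b)$, and its unit is the class of the identity element of $G$. This is the product used in~\cite[section~2.2]{douglas}.

We use Hodgkin's theorem in the following form. A proof of the exterior algebra structure without case analysis is given in~\cite{bh}.

\begin{theorem}[Hodgkin~\cite{hodgkin}]\label{hodgkin}
The ring $K^\bdot(G)$ is an exterior algebra over $\Z$ on $n$ classes $\beta_1,\ldots,\beta_n\in K^1(G)$. These classes are primitive: $\mu^*\beta_i=\beta_i\times1+1\times\beta_i$.
\end{theorem}

\noindent By the universal coefficient theorem, $K_\bdot(G)$ is then free of rank $2^n$ and dual to $K^\bdot(G)$.

\subsection{Two Standard Calculations}

\begin{lemma}\label{kunneth}
The cross product $K^\sigma_\bdot(X)\otimes K^\tau_\bdot(Y)\ra K^{(\sigma,\tau)}_\bdot(X\times Y)$ is split injective, with cokernel isomorphic as a group to $\Tor(K^\sigma_\bdot(X),K^\tau_\bdot(Y))$.
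\end{lemma}

\begin{proof}
Let $K/a$ be the cofibre of multiplication by $a$ on $K$. For a $K$-module with finitely generated homotopy, a decomposition of the homotopy into cyclic groups is realized by an equivalence from a wedge of suspensions of $K$ and of modules $K/a$, with $a$ a prime power. It therefore suffices to check the corresponding claim for the smash product of two such modules. It is clear if one of them is $K$. If $a$ and $b$ are coprime, $K/a\wedge_KK/b$ is contractible. Otherwise we may assume $a\mid b$. Since $\pi_1(K/a)=0$, a module map $K/a\ra K/a$ is determined up to homotopy by its effect on $\pi_0$. So multiplication by $b$ is null on $K/a$, and $K/a\wedge_KK/b\simeq K/a\vee\Sigma K/a$. The first summand gives the tensor product and the second gives $\Tor$.
\end{proof}

\begin{lemma}\label{cp}
Twist $\Sigma\CP^t$, $t\geq1$, by $k$ times a generator of $H^3$. Then $K_0^\tau(\Sigma\CP^t)$ is generated by the class of a point, which has order $\gcd\{\binom{k}{i}:1\leq i\leq t\}$. For $t=1$ we have $K_0^\tau(S^3)=\Z/k$ and $K^\tau_1(S^3)=0$.
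\end{lemma}

\begin{proof}
Trivialize the twisting on the two cones. On $\CP^t$ the trivializations differ by $L^k$, where $c_1(L)$ generates $H^2(\CP^t)$. The Mayer--Vietoris sequence is
\[
0\ra K_1^\tau(\Sigma\CP^t)\ra K_0(\CP^t)\ra\Z\oplus\Z\ra K_0^\tau(\Sigma\CP^t)\ra0,
\]
with middle map $z\mapsto(\lb1,z\rb,-\lb L^k,z\rb)$. Let $z_0,\ldots,z_t$ be the basis dual to the powers of $L-1$. Then $z_0\mapsto(1,-1)$, and $z_i\mapsto(0,-\binom ki)$ for $i\geq1$.
\end{proof}

\noindent The proof of Theorem~\ref{main} uses only the case $t=1$.

\section{The Shear Map and the Structure of $K^\tau_\bdot(G)$}\label{shear}

Write $A=K^\tau_\bdot(G)$. A generator $S^3\ra G$ of $\pi_3(G)$ is an isomorphism on $H^3$ and takes the class of a point to $1\in A$. By Lemma~\ref{cp}, the order $c$ of $1$ divides $k$. Hence $A$ is a finite ring of exponent $c$.

The shear map $s(g,g')=(g,gg')$ is a homeomorphism of $G\times G$, and $s^*(0,\tau)=\mu^*\tau=(\tau,\tau)$. Since $K_\bdot(G)$ is free, we obtain an isomorphism
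\begin{equation}\label{sh}
s_*\colon K^{(\tau,\tau)}_\bdot(G\times G)\xrightarrow{\ \cong\ }K^{(0,\tau)}_\bdot(G\times G)=K_\bdot(G)\otimes A.
\end{equation}

\subsection{The Additive Structure}

\begin{propos}\label{free}
$A$ is a free $\Z/c$-module of rank $2^{n-1}$.
\end{propos}

\begin{proof}
By \eqref{sh} and Lemma~\ref{kunneth}, there is an isomorphism of groups
\[
(A\otimes A)\oplus\Tor(A,A)\cong A^{\oplus 2^n}.
\]
Decompose $A$ into cyclic groups of prime power order. For a prime power $q>1$, let $N_q$ be the number of summands whose order is divisible by $q$. Both $\Z/a\otimes\Z/b$ and $\Tor(\Z/a,\Z/b)$ are cyclic of order $\gcd(a,b)$. Counting such summands on the two sides therefore gives
\[
2N_q^2=2^nN_q .
\]
So $N_q$ is $0$ or $2^{n-1}$. It is nonzero exactly when $q$ divides the exponent $c$.
\end{proof}

\subsection{The Derivations}

Define $\partial_i\colon A\ra A$ by $\partial_ia=\beta_i\cap a$. The $\partial_i$ reverse parity, anticommute, and square to zero, as the $\beta_i$ do. They are derivations because the $\beta_i$ are primitive:
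\[
\partial_i(ab)=\mu_*\bigl(\mu^*\beta_i\cap(a\times b)\bigr)=(\partial_ia)\,b+(-1)^{|a|}a\,(\partial_ib).
\]

\begin{propos}\label{kernel}
The common kernel of $\partial_1,\ldots,\partial_n$ is $\Z/c\cdot1$.
\end{propos}

\begin{proof}
Derivations kill $1$. Conversely, suppose that $\partial_ia=0$ for all $i$. The diagonal of $G$ induces $\Delta_*\colon A\ra K_\bdot(G)\otimes A$, and $\lambda\cap a$ is obtained by pairing $\lambda\in K^\bdot(G)$ with the first factor of $\Delta_*a$. Every nonconstant monomial in the $\beta_i$ kills $a$, so Theorem~\ref{hodgkin} gives $\Delta_*a=1\otimes a$.

The restriction of $s$ to $G\times\{1\}$ is the diagonal, and $s$ is the identity on $\{1\}\times G$. Thus
\[
s_*(a\times1)=\Delta_*a=1\otimes a=s_*(1\times a).
\]
Both $s_*$ and the cross product are injective, so $a\otimes1=1\otimes a$ in $A\otimes A$. An element of maximal order in a finite abelian group generates a direct summand, so there is an additive map $r\colon A\ra\Z/c$ with $r(1)=1$. Applying $r$ to the second factor gives $a=r(a)\cdot1$.
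\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The rest is algebra. An \emph{ordered monomial} in $x_1,\ldots,x_l$ is a product $x_I=x_{i_1}\cdots x_{i_j}$ with $I=\{i_1<\cdots<i_j\}$, possibly empty.

\begin{lemma}\label{algebra}
Let $R=\Z/p^e$ with $p$ prime, and let $B\supset R$ be a $\Z/2$-graded $R$-algebra that is free of finite rank over $R$. Suppose $B$ has anticommuting, square-zero, odd derivations $\partial_1,\ldots,\partial_n$ with common kernel $R$. Then there are odd elements $x_1,\ldots,x_l$ whose ordered monomials form a basis of $B$, and $v^2\in R$ for every $v$ in the span of the $x_j$.
\end{lemma}

\begin{proof}
Choose a minimal subset of the derivations with common kernel $R$, say $\partial_1,\ldots,\partial_l$, and discard the others. We look for odd elements $x_j$ with $\partial_ix_j=\delta_{ij}$.

We first find them in $\bar B=B/pB$. Since $B$ is free, multiplication by $p^{e-1}$ identifies $\bar B$ with the subgroup of $B$ killed by $p$, compatibly with the $\partial_i$. A subgroup of $B$ containing $R$ equals $R$ if and only if it is cyclic, that is, if and only if just $p$ of its elements are killed by $p$. So a set of the $\partial_i$ has common kernel $R$ on $B$ if and only if it has common kernel $\F_p$ on $\bar B$. By minimality, for each $j$ there is a $y_j\in\bar B$ killed by every $\partial_i$ except $\partial_j$. Then $\partial_jy_j$ is killed by all the $\partial_i$, so it is a nonzero scalar. After taking the odd part of $y_j$ and rescaling, we have $\partial_iy_j=\delta_{ij}$.

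Lift $y_1\cdots y_l$ to a homogeneous element $w\in B$. The element $\partial_l\cdots\partial_1w$ is killed by all the $\partial_i$ and reduces to $1$ in $\bar B$, so it is a unit of $R$. Rescale $w$ to make it $1$. With suitable signs, the odd elements
\[
x_j=\pm\,\partial_l\cdots\widehat{\partial_j}\cdots\partial_1w
\]
satisfy $\partial_ix_j=\delta_{ij}$.

The $2^l$ monomials $x_I$ are linearly independent. Indeed, given a nontrivial relation $\sum r_Ix_I=0$, take $I$ maximal with $r_I\neq0$; applying $\prod_{i\in I}\partial_i$ gives $\pm r_I=0$, a contradiction. On the other hand, a square-zero endomorphism $\partial$ of a finite abelian group $N$ satisfies $|N|\leq|\ker\partial|^2$. Apply this to $\partial_1$ on $B$, then to $\partial_2$ on $\ker\partial_1$, and so on. The result is $|B|\leq|R|^{2^l}$, so the $x_I$ are a basis.

Finally, if $v$ is in the span of the $x_j$, then each $\partial_iv$ is a scalar. Hence $\partial_i(v^2)=(\partial_iv)v-v(\partial_iv)=0$ for all $i$, and $v^2\in R$.
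\end{proof}

The ring $A$ is the product of its primary components $A_{(p)}$, for $p\mid c$, and the $\partial_i$ preserve each of them. By Propositions~\ref{free} and~\ref{kernel}, Lemma~\ref{algebra} applies to each $A_{(p)}$, and comparing ranks gives $l=n-1$. Adding the $j$-th generators of the components produces odd elements $x_1,\ldots,x_{n-1}\in A$. Their ordered monomials are a $\Z/c$-basis of $A$, and $Q(v)=v^2$ lies in $\Z/c$ for every $v$ in their span $V$.

The inclusion of $V$ now extends to a ring map $\Cl(V,Q)\ra A$. The ordered monomials span the source and map to a basis of the target, so this map is an isomorphism. Statement (a) follows from the basis. Statement (b) follows because $x_i^2$ and $x_ix_j+x_jx_i$ are scalars, so that the monomials $x_I$ with $|I|\leq d$ are a basis for the $d$-th stage of the filtration. Statement (c) holds because every odd element of an exterior algebra squares to zero. \qed

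\section{Samelson Products and the Quadratic Form}\label{samelson}

\subsection{The Twisted Hurewicz Map}

For $d\geq4$, every twisting on $S^d$ is trivial, uniquely up to homotopy. Pushing forward the reduced fundamental class of $S^d$ therefore defines a natural map
\[
\hur\colon\pi_d(X)\ra K^\tau_d(X).
\]
It is additive, as one sees from the pinch map $S^d\ra S^d\vee S^d$.

The Samelson product of $f\in\pi_a(G)$ and $g\in\pi_b(G)$ is the class $\lb f,g\rb\in\pi_{a+b}(G)$ induced on $S^a\wedge S^b$ by the pointwise commutator of $f$ and $g$. Samelson's formula~\cite{samelson} carries over to the twisted setting.

\begin{lemma}\label{sam}
Let $a,b\geq5$ be odd, and let $x=\hur f$ and $y=\hur g$. Then $xy+yx=\pm\hur\lb f,g\rb$ in $A$.
\end{lemma}

\begin{proof}
The space $S=S^a\times S^b$ has $H^2=H^3=0$, so every map $\phi\colon S\ra G$ induces $\phi_*\colon K_\bdot(S)\ra A$. For a pointwise product of maps we have $(\phi\psi)_*=\mu_*(\phi\times\psi)_*\Delta_*$. The group $K_\bdot(S)$ has basis $1,u,v,z$, where $u$ and $v$ are the reduced fundamental classes of the spheres and $z$ is their cross product, and
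\[
\Delta_*z=z\otimes1+u\otimes v-v\otimes u+1\otimes z .
\]
Let $\phi$ and $\psi$ be the composites of $f$ and $g$ with the two projections. Then $(\phi\psi)_*z=xy$ and $(\psi\phi)_*z=-yx$. The commutator $\kappa=\phi\psi\phi^{-1}\psi^{-1}$ factors through $S^a\wedge S^b$, so $\kappa_*u=\kappa_*v=0$ and $\kappa_*z=\pm\hur\lb f,g\rb$. Evaluating $\phi\psi=\kappa\cdot(\psi\phi)$ on $z$ gives $xy=\kappa_*z-yx$.
\end{proof}

\subsection{Regular Primes and the Proof of Theorem~\ref{large}}

The rational cohomology of $G$ has generators in degrees $2d_i-1$, where $2=d_1<d_2\leq\cdots\leq d_n=h$. By a theorem of Serre and Kumpel~\cite{serre,kumpel}, for a prime $p\geq h$ the group $G$ is $p$-locally homotopy equivalent to $\prod_iS^{2d_i-1}$. Choose maps $f_i\colon S^{2d_i-1}\ra G$ that represent the inclusions of the factors, up to units of $\Z_{(p)}$. Their pointwise product $F\colon\prod_iS^{2d_i-1}\ra G$ induces the sum of the maps $(f_i)_*$ on homotopy groups, so it is a $p$-local equivalence.

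\begin{lemma}\label{regular}
Let $p\geq h$. Then $A_{(p)}$ is a free $\Z_{(p)}/k$-module on the ordered monomials in $\hur f_2,\ldots,\hur f_n$. In particular, the order of $1\in A_{(p)}$ is the largest power of $p$ dividing $k$.
\end{lemma}

\begin{proof}
The map $F$ is an isomorphism on $\Z_{(p)}$-homology. By comparison of Atiyah--Hirzebruch spectral sequences, it is an isomorphism on twisted $K$-homology localized at $p$. The twisting $F^*\tau$ is pulled back from the factor $S^3$, where its class is $k$ times an integer prime to $p$. By Lemmas~\ref{kunneth} and~\ref{cp}, the source of $F_*$ is thus $(\Z_{(p)}/k)\otimes K_\bdot(\prod_{i\geq2}S^{2d_i-1})$. The cross products of fundamental classes form a basis, and $F_*$ takes them to the ordered monomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Let $p$ divide $c$, so that $p\geq2h$ and $p$ is odd. For odd $d\geq3$, the group $\pi_j(S^d)_{(p)}$ vanishes when $d<j<d+2p-3$, by~\cite{serre}. Hence $\pi_j(G)_{(p)}=0$ for even $j<2p$. The product $\lb f_i,f_j\rb$ has even degree at most $4h-2<2p$, so it vanishes $p$-locally. By Lemma~\ref{sam}, the classes $\hur f_2,\ldots,\hur f_n$ anticommute in $A_{(p)}$, and they square to zero because $p$ is odd. By Lemma~\ref{regular}, $A_{(p)}$ is the exterior algebra on these classes. This holds for each $p\mid c$, so $Q=0$.
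\end{proof}

\noindent The bound $2h$ is the one in McGibbon's theorem~\cite{mcgibbon} on the homotopy commutativity of $G_{(p)}$.

\subsection{Proof of Theorem~\ref{counter}}

We use the following calculation.

\begin{theorem}[Bott~\cite{bott}]\label{bott}
Let $t=r+r'+1$. The Samelson product of generators of the infinite cyclic groups $\pi_{2r+1}(U(t))$ and $\pi_{2r'+1}(U(t))$ is $r!\,r'!$ times a generator of $\pi_{2t}(U(t))\cong\Z/t!$.
\end{theorem}

We first take $G=SU(p)$, which has $h=p$ and the same higher homotopy groups as $U(p)$. Write $p=2r+1$, let $f$ generate $\pi_p(SU(p))$, and put $x=\hur f$. By Theorem~\ref{bott} and Lemma~\ref{sam},
\begin{equation}\label{square}
2x^2=(r!)^2\,\hur\gamma
\end{equation}
for some generator $\gamma$ of the cyclic group $\pi_{2p}(SU(p))$. The integer $r!$ is prime to $p$. To prove $x^2\neq0$, it therefore suffices to find one element of $\pi_{2p}(SU(p))$ with nonzero Hurewicz image in $A_{(p)}$.

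Let $Y=\Sigma\CP^{p-1}$ and $X=\Sigma\CP^{p}$, both twisted by $k$. Let $\alpha\colon S^{2p}\ra Y$ be the attaching map of the top cell of $X$. The exact sequence of the pair $(X,Y)$ gives
\[
K_0^\tau(X)=K_0^\tau(Y)/(\Z\cdot\hur\alpha).
\]
Let $p^e$ be the largest power of $p$ dividing $k$, so $e\geq1$. For $1\leq i<p$, the integer $\binom ki=\frac ki\binom{k-1}{i-1}$ is divisible by $p^e$. The integer $\binom kp=\frac kp\prod_{i=1}^{p-1}\frac{k-i}{i}$ is divisible by $p^{e-1}$ and by no higher power of $p$. Lemma~\ref{cp} then gives
\[
K_0^\tau(Y)_{(p)}=\Z/p^e,\qquad K_0^\tau(X)_{(p)}=\Z/p^{e-1}.
\]
So $\hur\alpha$ is nonzero in $K_0^\tau(Y)_{(p)}$.

The standard map $\iota\colon\Sigma\CP^{p-1}\ra SU(p)$, defined by complex reflections, is an isomorphism on $H^3$. It takes the class of a point, which generates $K_0^\tau(Y)_{(p)}=\Z/p^e$, to $1\in A_{(p)}$. That element also has order $p^e$, by Lemma~\ref{regular}. Hence $\iota_*$ is injective on $K_0^\tau(Y)_{(p)}$, and $\hur(\iota\alpha)\neq0$ in $A_{(p)}$. By \eqref{square}, $x^2\neq0$.

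Now let $(p+1)/2\leq m\leq p$. The inclusion $SU(m)\ra SU(p)$ is a homomorphism and an isomorphism on $H^3$, so it induces a ring map on twisted $K$-homology. Since $p<2m$, it is also an isomorphism on $\pi_p$. Thus $x$ is the image of an odd class in $K^\tau_\bdot(SU(m))$, and the square of that class is not zero.

Finally, take $m=3$ and $p=k=5$. The ring is nonzero, so $c=5$. By Theorem~\ref{main} it is $\F_5[x]/(x^2-u)$ for some $u\in\F_5$, with odd part $\F_5x$. Some odd element has nonzero square, so $u\neq0$. The polynomial $x^2-u$ is then separable, and the ring has no nonzero nilpotents. \qed

\end{document}
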